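\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Chevalley--Shephard--Todd over rings]{On Chevalley--Shephard--Todd's theorem over principal ideal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\cO{{\mathcal O}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Sg{{\mathfrak S}}
\def\Ag{{\mathfrak A}}
\def\ol{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\begin{abstract}
Let $\cO$ be a principal ideal domain of characteristic zero and $G$ a finite linear group over its field of fractions. We prove that $G$ stabilizes an $\cO$-lattice with a polynomial ring of invariants if and only if $G$ is generated by reflections and certain explicitly listed primes, all at most $7$, are invertible in $\cO$. For each of the $34$ exceptional complex reflection groups we also determine, at every prime of its character field, all lattices with a polynomial ring of invariants.
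\end{abstract}
\maketitle

\section*{Introduction}
Let $\cO$ be a principal ideal domain whose field of fractions $K$ has characteristic zero, and let $G<\GL(V)$ be a finite group acting on an $n$-dimensional $K$-vector space. A {\em reflection} is an element of finite order whose fixed points form a hyperplane, and $G$ is a {\em reflection group} if its reflections generate it. A {\em lattice} is a $G$-stable $\cO$-module $L$ spanned by a basis of $V$. We write $\cO[L]$ for the symmetric algebra of the dual of $L$, and we call $L$ {\em coregular} if $\cO[L]^G$ is a polynomial ring over $\cO$ on homogeneous generators.

For $\cO=K$ the theorem of Shephard--Todd~\cite{ST} and Chevalley~\cite{Ch} says that coregularity characterizes reflection groups. Lattices of reflection groups remain coregular as long as $|G|$ is invertible in $\cO$; see Mundelius~\cite{Mu1}, and Jaiswal--Puthenpurakal~\cite{JP} for regular coefficient rings. But the symmetric polynomials show that $|G|$ need not be invertible. So one asks which primes really have to be inverted.

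For Weyl groups it is enough to invert $2$ and the torsion primes, by Demazure~\cite{De}. Notbohm~\cite{No} solved the problem over $\Z_p$ for odd $p$; see also \cite[\S 12]{AGMV}, and the earlier examples of Aguad\'e~\cite{Ag} and, for $p=2$, Dwyer--Wilkerson~\cite{DW}. These results concern groups defined over $\Q_p$, and an exceptional reflection group of order divisible by $p$ is usually not of this kind. Mundelius~\cite{Mu2} took up the question over rings of algebraic integers and answered it for some of the irreducible groups.

Over fields of characteristic $p$ the irreducible groups with polynomial invariants were classified by Kemper--Malle~\cite{KM}. This is a different problem. For instance, $G_{25}$ reduces in characteristic two to $\GU_3(2)$, which has polynomial invariants, and $G_{31}$ reduces to $\Sp_4(2)$, which has not. We shall see that at the prime $2$ the second group has a coregular lattice and the first has none.

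In this article we decide for every finite linear group and every $\cO$ whether a coregular lattice exists, cf.\ Theorem~\ref{main}. There is no restriction on the residue characteristic or on ramification, and $G$ may be reducible. Exactly sixteen irreducible reflection groups require a prime to be inverted. We also answer Mundelius' question for all integral representations of all exceptional groups, cf.\ Theorem~\ref{all}. The proofs use the Shephard--Todd classification, but no machine calculations. They cover the previously known cases as well, since this takes little extra space.

The first section compares coregularity for $G$ with coregularity for certain subgroups and subquotients. The second contains the main results and three lemmas on reduction modulo $p$. In the third we go through the list of groups.

\section{Coregularity, subgroups and eigenspaces}
We refer to \cite{Be} for invariant theory and to \cite{LT} for reflection groups. Unless stated otherwise, $\cO$ is from now on a discrete valuation ring with uniformizer $\pi$ and residue field $k$, and $G$ is a reflection group with degrees $d_1\leq\dots\leq d_n$. We put $S=\cO[L]$ and $R=S^G$. A bar denotes reduction modulo $\pi$. A {\em common zero} of a set of forms always means a non-trivial one, over an algebraic closure of $k$.

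Each $R_d$ is a direct summand of the $\cO$-module $S_d$. So $\ol R$ is a subalgebra of $k[\ol L]^G$, with Hilbert series $\prod_i(1-t^{d_i})^{-1}$.

\begin{lemma}\label{basic}
The following are equivalent.

(a) $L$ is coregular.

(b) $S$ is a free $R$-module.

(c) $\ol R$ is a polynomial ring.

(d) There are homogeneous $f_1,\dots,f_n\in R$ of degrees $d_1,\dots,d_n$ whose reductions are algebraically independent.

Invariants as in (d) generate $R$, and their reductions have no common zero.
\end{lemma}

\begin{proof}
Given (d), comparison of Hilbert series shows that the $\ol f_i$ generate $\ol R$. By Nakayama's lemma the $f_i$ generate $R$, whence (a). If $R=\cO[f_1,\dots,f_n]$, then the $\ol f_i$ have no common zero, because $S$ is finite over $R$. So they form a regular sequence, and $S$ is generated over $R$ by $\prod d_i=|G|$ homogeneous elements. As $S$ has rank $|G|$, we get (b). If (b) holds, then $\ol R$ has a free extension which is a polynomial ring. So it is regular, and being graded it satisfies (c). Finally (c) implies (d), since the Hilbert series of a graded polynomial ring determines the degrees of its generators.
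\end{proof}

Recall that conversely $n$ forms without a common zero are algebraically independent. Condition (c) says that $\ol R_+/\ol R_+^2$ has dimension $n$. Hence coregularity is neither gained nor lost when $\cO$ is replaced by a discrete valuation ring dominating it.

The proof of the next result is Chevalley's argument, in the homological form given by Smith~\cite{Sm}. The change is that we average over the cosets of a subgroup.

\begin{theorem}\label{up}
Let $H$ be a subgroup of the reflection group $G$ whose index is invertible in $\cO$. If $L$ is coregular for $H$, then it is coregular for $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic} it suffices to show that $T=\Tor_1^R(k,S)$ vanishes, where $k=R/(\pi,R_+)$. Suppose not, and let $u\in T$ be a non-zero homogeneous element of least degree. A homogeneous $R$-linear endomorphism of $S$ induces an endomorphism of $T$ of the same degree. If this degree is negative, it kills $u$.

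Let $s\in G$ be a reflection, and $\alpha\in S_1\setminus\pi S_1$ an equation of its hyperplane. Then $(s-1)S_1\subseteq\cO\alpha$. So $s-1=\alpha\Delta$ for an $R$-linear endomorphism $\Delta$ of $S$ of degree $-1$, and $su=u$. Hence $G$ fixes $u$.

The $S^H$-module $S$ has a homogeneous basis $b_0=1,b_1,b_2,\dots$ with $\deg b_j>0$ for $j>0$. Let $\lambda_j:S\to S^H\subseteq S$ be the coordinate maps. They are $R$-linear of degree $-\deg b_j$, and $\sum_j b_j\lambda_j$ is the identity. So $\lambda_0u=u$. It follows that
$$\rho=[G:H]^{-1}\sum_{g\in G/H}g\lambda_0$$
fixes $u$. But $\rho$ factors through the free module $R$, so it induces the zero map on $T$. This is a contradiction.
\end{proof}

Taking $H=1$ we recover that every lattice is coregular if $|G|$ is invertible.

In the other direction we use a theorem of Lehrer--Springer \cite{LS}, \cite[Chapter 11]{LT}. Suppose $K$ contains a primitive $d$-th root of unity $\zeta$. Let $E$ be maximal among the eigenspaces $\ker(g-\zeta)$, $g\in G$, and let $G(d)<\GL(E)$ be the group induced by the stabilizer of $E$ in $G$. Then $G(d)$ is a reflection group, and its degrees are those $d_i$ that are divisible by $d$.

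\begin{theorem}\label{down}
If $L$ is coregular for $G$, then $L\cap E$ is coregular for $G(d)$.
\end{theorem}

\begin{proof}
Write $R=\cO[f_1,\dots,f_n]$. If $d\nmid d_i$, then $f_i$ vanishes on $E$. Since $L\cap E$ is a direct summand of the $\cO$-module $L$, its reduction is a subspace of $\ol L$. So the $\ol f_i$ with $d\mid d_i$ have no common zero on this subspace, and Lemma~\ref{basic} applies to their restrictions.
\end{proof}

Rains~\cite[\S 5.3]{Ra} passes to fixed loci in a similar way for quotients of abelian varieties.

\section{Main results and tools}
A reflection group over $K$ is a product of absolutely irreducible ones, acting on the summands of a complement of $V^G$. Each factor is defined over its character field, and so has a type in the Shephard--Todd list. We define the {\em obstruction primes} of an irreducible group by the following table; the groups not listed have none.
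$$\begin{array}{l|l}
\text{groups}&\text{obstruction primes}\\ \hline
G_{25},\ G_{26}&2\\
G_8,\ G_{27},\ G_{28}=W(F_4),\ G_{31}&3\\
G_{20}&5\\
G_{24}&7\\
G_{16},\ G_{33},\ G_{34},\ G_{35}=W(E_6),\ G_{36}=W(E_7)&2,3\\
G_{30}=W(H_4),\ G_{32},\ G_{37}=W(E_8)&2,3,5
\end{array}$$
The obstruction primes of a reflection group are those of its irreducible factors.

\begin{theorem}\label{main}
Let $\cO$ be a principal ideal domain of characteristic zero and $G<\GL(V)$ a finite linear group over its field of fractions. Then $V$ contains a coregular lattice if and only if $G$ is a reflection group whose obstruction primes are invertible in $\cO$.
\end{theorem}

To state the second result we need some particular lattices. Let $\omega$ be a primitive cube root of unity and $\tau=(1+\sqrt5)/2$. The groups $G_4$, $G_{23}=W(H_3)$ and $G_{25}$ are generated by reflections $s_1,\dots,s_n$ given on a basis by $s_ie_j=e_j+c_{ij}e_i$, where $(c_{ij})$ is respectively
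$$\begin{pmatrix}\omega-1&1\\-\omega&\omega-1\end{pmatrix},\quad
\begin{pmatrix}-2&\tau&0\\ \tau&-2&1\\0&1&-2\end{pmatrix},\quad
\begin{pmatrix}\omega-1&1&0\\-\omega&\omega-1&1\\0&-\omega&\omega-1\end{pmatrix}.$$
The {\em root lattice} and the {\em weight lattice} are
$$\Lambda=\bigoplus_i\cO e_i\quad\text{and}\quad P=\{v\in V;\ (s_i-1)v\in\cO e_i\text{ for all }i\}.$$

\begin{theorem}\label{all}
Let $G$ be one of $G_4,\dots,G_{37}$, and let $\cO$ be the localization of the ring of integers of its character field at a prime above $p$. If $p$ is an obstruction prime, no lattice is coregular. Otherwise every lattice is coregular, except precisely the scalar multiples of the weight lattice when $(G,p)$ is $(G_4,2)$, $(G_{23},2)$ or $(G_{25},3)$.
\end{theorem}

\begin{remark}
The character fields of the exceptional groups have class number one, see \cite{Ne}, \cite{BCM}. So eighteen of these groups have a coregular lattice over the full ring of integers: $G_{23}$, $G_{29}$, and those of rank two other than $G_8$, $G_{16}$, $G_{20}$. Outside the setting of Theorem~\ref{all} we decide existence only, and do not list all coregular lattices.
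\end{remark}

Theorem~\ref{main} is a local statement. Indeed, taking invariants commutes with localization. If all localizations of $L$ at maximal ideals are coregular, then $R_+/R_+^2$ is free of rank $n$, and lifting a homogeneous basis shows that $L$ is coregular. Moreover, the localizations of a lattice can be prescribed at the finitely many primes dividing $|G|$, and at the other primes there is no condition. So we assume again that $\cO$ is a discrete valuation ring, now with residue characteristic $p>0$.

Direct sums of coregular lattices are coregular for the product group, and we may extend scalars. So for the existence part we can suppose that $G$ is irreducible and $K$ is its character field.

\subsection{Tools}
If $\ol L$ is irreducible, then every lattice $L'$ is a scalar multiple of $L$. For we can arrange that $L'\subseteq L$ and $L'\not\subseteq\pi L$, and then $L'=L$ by Nakayama's lemma.

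\begin{lemma}\label{scalar}
Suppose $G$ contains a scalar $\zeta\neq1$ of order prime to $p$.

(i) If $G$ is generated by one conjugacy class of reflections, then $\ol L$ is absolutely irreducible.

(ii) If $G'<\GL(V')$ is another reflection group and $M\subset V\oplus V'$ is a lattice for $G\times G'$, then $M=(M\cap V)\oplus(M\cap V')$. If $M$ is coregular, so is $M\cap V$.
\end{lemma}

\begin{proof}
(i) Let $s$ belong to the class. On $\ol L$ the rank of $s-1$ is at most one. So after any extension of $k$, the element $s$ acts non-trivially on at most one factor of a composition series. On any other factor all of $G$ would act trivially, which is impossible since $\ol\zeta\neq1$.

(ii) If $g=(\zeta,1)$, then $(g-1)/(\zeta-1)$ is the projection onto $V$, and it preserves $M$. The invariant ring of $M$ is now the tensor product of those of the two summands. Embedding dimensions add, so Lemma~\ref{basic}(c) gives the last statement.
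\end{proof}

The kernel of the action of $G$ on $\ol L$ is a normal $p$-subgroup. It contains the group $Z$ of scalars of $p$-power order in $G$. Put $h=|Z|$ and
$$\widetilde R=\bigoplus_{h\mid d}k[\ol L]^G_d.$$
All degrees occurring in $R$ are divisible by $h$, so $\ol R\subseteq\widetilde R$.

\begin{lemma}\label{veronese}
(i) If $\widetilde R$ is a polynomial ring with degrees $d_1,\dots,d_n$, then $L$ is coregular.

(ii) If $L$ is coregular and the kernel of $G$ on $\ol L$ equals $Z$, then $\ol R=\widetilde R$.
\end{lemma}

\begin{proof}
In (i) the Hilbert series of $\ol R$ and $\widetilde R$ agree, so the rings are equal.

In (ii) the field $k(\ol L)$ has degree $|G|$ over the field of fractions of $\ol R$, and it is Galois of degree $|G|/h$ over $k(\ol L)^G$. Some non-zero homogeneous $f\in k[\ol L]^G$ has degree prime to $p$. Otherwise the Euler derivation would vanish on $k(\ol L)^G$, and so on its separable extension $k(\ol L)$. The powers $1,f,\dots,f^{h-1}$ have distinct degrees modulo $h$, so they are linearly independent over $\widetilde R$. Therefore $\ol R$ and $\widetilde R$ have the same field of fractions. Since $\ol R$ is normal and $\widetilde R$ is integral over it, they coincide.
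\end{proof}

To calculate $k[\ol L]^G$ we use the usual criterion: $n$ homogeneous invariants without a common zero generate it if the product of their degrees is the order of the image of $G$ in $\GL(\ol L)$.

All obstruction primes are detected by the invariant hermitian form, of the group or of a subquotient. In characteristic $p$ complex conjugation can become a power of Frobenius, and then this form gives polynomial invariants that need not lift. They are the familiar invariants of the finite classical groups, compare \cite[Chapter 8]{Be} and \cite{KM}.

\begin{lemma}\label{hermitian}
Let $K\subset\C$ be a number field and $k=\F_q$. Suppose that complex conjugation preserves $\cO$ and induces $x\mapsto x^r$ on $k$, where $r=1$ or $r^2=q$. Suppose also that $\ol L$ is irreducible and that every normal $p$-subgroup of $G$ consists of scalars. Then $L$ is not coregular in either of the following cases.

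(a) $h(r+1)<d_1$, and either $r>1$ or $n$ is odd.

(b) $h=p$ and $n\geq3$.
\end{lemma}

\begin{proof}
Multiply a positive definite invariant hermitian form by an element of $K$, so that its matrix $b$ in a basis of $L$ is integral with $\ol b\neq0$. The left radical of the reduced form is $G$-stable, so $\ol b$ is invertible. Since $G$ acts by matrices over $\F_q$, the polynomials
$$\xi_m=\sum_{i,j}\ol b_{ij}\,x_i\,x_j^{rq^m},\qquad m\geq0,$$
are invariant. Suppose $L$ is coregular. By Lemma~\ref{veronese}(ii), $\widetilde R$ is a polynomial ring with degrees $d_1,\dots,d_n$.

(a) We have $\xi_0\neq0$. This is clear if $r>1$, and if $r=1$ it holds because an invertible matrix of odd size is not alternating. So $\xi_0^h$ is a non-zero element of $\widetilde R$ of positive degree less than $d_1$, a contradiction.

(b) For $m\geq1$ the gradient of $\xi_m$ at $v\neq0$ is the non-zero vector $\ol b\,(v_j^{rq^m})_j$. If $\xi_1$ and $\xi_2$ had a common factor, their gradients would be proportional on the hypersurface it defines in $\P^{n-1}$. All points of this hypersurface would then be $\F_q$-rational, which is impossible for $n\geq3$. So $\xi_1^p$ and $\xi_2^p$ are coprime in the factorial ring $\widetilde R$. Both $\xi_1$ and $\xi_2$ have degree $1$ modulo $p$, so the identity
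$$(\xi_1^{p-1}\xi_2)^p=(\xi_1^p)^{p-1}\,\xi_2^p$$
shows that $\xi_2^p$ is, up to a constant, the $p$-th power of an element of $\widetilde R$. That element is homogeneous of degree prime to $p$, a contradiction.
\end{proof}

\section{Case by case}
We now prove Theorems~\ref{main} and~\ref{all}. The orders, degrees, centres, character fields, classes of reflections, reflection subgroups and subquotients $G(d)$ quoted below are standard; see \cite{LT} and \cite{LS}.

\subsection{The infinite families}
In each case we give a lattice and invariants of the right degrees whose reductions have no common zero.

(I) (Symmetric groups) For $W(A_n)=\Sg_{n+1}$ take the root lattice $\{x\in\cO^{n+1};\ \sum x_i=0\}$, with the elementary symmetric functions of degrees $2,\dots,n+1$.

(II) (Monomial groups) Let $G=G(m,l,n)$, $m\geq2$, be irreducible and different from $G(m,m,2)$; this includes the cyclic groups. The character field contains the $m$-th roots of unity. Take $\cO^n$, with $(x_1\cdots x_n)^{m/l}$ and the first $n-1$ elementary symmetric functions in the $x_i^m$.

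(III) (Dihedral groups) Let $G=G(m,m,2)$, $m\geq3$. Its character field is generated by $c=\zeta+\zeta^{-1}$, where $\zeta$ has order $m$. Take $L=\cO[X]/(X^2-cX+1)$, with elements $x+yX$. The group is generated by multiplication by $X$ and by the reflection $x+yX\mapsto-(x+yX^{-1})$, which fixes the coordinate $y$. The norm $Q=x^2+cxy+y^2$ and the product $\prod_{j=0}^{m-1}y\circ X^j$ are invariant. A common zero of their reductions could be moved by $G$ to the line $y=0$, but there $Q=x^2$.

\subsection{Exceptional groups at obstruction primes}
Let $p$ be an obstruction prime of the irreducible group $G$, and let $G'$ be any reflection group, possibly trivial. We show that $G\times G'$ has no coregular lattice over any $\cO$ of residue characteristic $p$.

Consider first the following pairs. The last column gives the relevant case of Lemma~\ref{hermitian}.
$$\begin{array}{c|c|c|c|c|c|c|c|c}
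G&\text{character field}&|\text{centre}|&d_1&p&q&r&h&\\ \hline
G_8&\Q(i)&4&8&3&9&3&1&(a)\\
G_{16}&\Q(\zeta_5)&10&20&2&16&4&2&(a)\\
 & & & &3&81&9&1&(a)\\
G_{20}&\Q(\omega,\sqrt5)&6&12&5&25&5&1&(a)\\
G_{24}&\Q(\sqrt{-7})&2&4&7&7&1&1&(a)\\
G_{25}&\Q(\omega)&3&6&2&4&2&1&(a)\\
G_{26}&\Q(\omega)&6&6&2&4&2&2&(b)\\
G_{27}&\Q(\omega,\sqrt5)&6&6&3&9&1&3&(b)\\
G_{31}&\Q(i)&4&8&3&9&3&1&(a)\\
G_{32}&\Q(\omega)&6&12&2&4&2&2&(b)\\
 & & & &3&3&1&3&(b)\\
 & & & &5&25&5&1&(a)\\
G_{33}&\Q(\omega)&2&4&3&3&1&1&(a)\\
G_{34}&\Q(\omega)&6&6&2&4&2&2&(b)\\
 & & & &3&3&1&3&(b)
\end{array}$$
In no row is the centre a $p$-group, so by Lemma~\ref{scalar}(ii) we can forget $G'$. Each group except $G_{26}$ is generated by one class of reflections, and $G_{26}=\{\pm1\}\times G_{25}$. So the reductions are absolutely irreducible by Lemma~\ref{scalar}(i). Up to a scalar, then, every lattice is obtained by extension of scalars from the character field, and we may assume that $K$ is this field.

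In every row $K$ has only one prime above $p$, so complex conjugation preserves $\cO$. The quotient of $G$ by its centre is $\Sg_4$ for $G_8$, it is $3^2{:}\SL_2(3)$ for $G_{25}$ and $G_{26}$, it is $2^4.\Sg_6$ for $G_{31}$, and it is almost simple otherwise. So it has no non-trivial normal $p$-subgroup. Finally $G_{24}$ and $G_{33}$ have odd rank. Hence Lemma~\ref{hermitian} applies as indicated.

The remaining pairs are these.
$$\begin{array}{l|c|c}
(G,p)&d&G(d)\\ \hline
(G_{28},3),\ (G_{35},3),\ (G_{36},3)&4&G_8\\
(G_{30},2),\ (G_{30},3),\ (G_{37},2),\ (G_{37},3)&5&G_{16}\\
(G_{30},5)&3&G_{20}\\
(G_{35},2)&3&G_{25}\\
(G_{33},2),\ (G_{36},2)&3&G_{26}\\
(G_{37},5)&3&G_{32}
\end{array}$$
Enlarge $\cO$ so that it contains the $d$-th roots of unity. By Theorem~\ref{down} a coregular lattice for $G\times G'$ would give one for $G(d)\times G'(d)$. This is impossible, because $(G(d),p)$ occurs in the previous table.

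\subsection{Exceptional groups at the other primes}
Now $K$ is the character field of $G$, and $p$ is a divisor of $|G|$ that is not an obstruction prime.

We first note that for $(G_4,2)$, $(G_{23},2)$ and $(G_{25},3)$ every lattice $L$ is a multiple of $\Lambda$ or of $P$; compare~\cite{Ne}. Scale $L$ so that $L\cap Ke_1=\cO e_1$. The entries $c_{i,i\pm1}$ are units, so $L\cap Ke_i=\cO e_i$ for all $i$. Hence $\Lambda\subseteq L\subseteq P$. The three determinants $\det(c_{ij})$ are $-2\omega$, $-2\tau^{-2}$ and $\omega(1-\omega)$. Each is a uniformizer, so $P/\Lambda\simeq k$, which proves the assertion. Since $G$ acts trivially on $P/\Lambda$, there is a non-zero invariant linear form on $\ol P$. There is none on $\ol\Lambda$, because $\Lambda$ is spanned by the vectors $(s_i-1)e_j$.

\medskip
(i) {\em Rank two.} Suppose $d_1\mid d_2$. Take $0\neq\ol f_1\in\ol R_{d_1}$. As $\ol R_{d_2}$ has dimension two, it contains a form $\ol f_2$ not proportional to $\ol f_1^{\,d_2/d_1}$. Non-proportional forms of equal degree are algebraically independent, so every lattice is coregular.

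There remain $G_4,G_8,G_{12},G_{13},G_{16},G_{20},G_{22}$. Let $f_i$ generate the rank one module $R_{d_i}$, and enlarge $\cO$ so that $f_1,f_2$ split into linear factors. Let $\Gamma$ be the quotient of $G$ by its centre. If $L$ is not coregular, then a zero of $f_1$ and a zero of $f_2$ have the same reduction $x\in\P(\ol L)$. The stabilizer $\Gamma_x$ contains the stabilizers of both zeros. Its preimage in $G$ acts on $\ol L$ by triangular matrices, with a $p$-group as kernel. So {\em the commutator subgroup of $\Gamma_x$ is a $p$-group.}

The non-regular orbits of $\Ag_4$, $\Sg_4$, $\Ag_5$ on the complex projective line have lengths $(4,4,6)$, $(6,8,12)$, $(12,20,30)$. This gives the fourth column below. For $G_{13}=\langle G_{12},i\rangle$ we also use that $f_2$ is proportional to the square of the sextic invariant of $G_{12}$.
$$\begin{array}{c|c|c|l|l}
G&d_1,d_2&\Gamma&\Gamma_x\text{ contains}&\text{possible }(\Gamma_x,p)\\ \hline
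G_4&4,6&\Ag_4&\text{orders }3,2&(\Ag_4,2)\\
G_8&8,12&\Sg_4&\text{order 3, an odd element}&(\Sg_3,3)\\
G_{12}&6,8&\Sg_4&\text{orders }4,3&\text{none}\\
G_{13}&8,12&\Sg_4&\text{orders }3,4&\text{none}\\
G_{16}&20,30&\Ag_5&\text{orders }3,2&(\Ag_4,2),\ (\Sg_3,3)\\
G_{20}&12,30&\Ag_5&\text{orders }5,2&(5{:}2,5)\\
G_{22}&12,20&\Ag_5&\text{orders }5,3&\text{none}
\end{array}$$
As $p$ is not an obstruction prime, only $(G_4,2)$ is left. There $\Gamma$ fixes $x$, so $\ol f_1$ and $\ol f_2$ are multiples of $\ell^4$ and $\ell^6$ for a linear form $\ell$. Then $\ell^2$ is invariant, and so is $\ell$ since $p=2$. Hence $\Lambda$ is coregular.

For $P$ we return to $\cO=\Z[\omega]_{(2)}$. A matrix congruent to $1$ modulo $2$ cannot have square $-1$, so the kernel of $G_4\simeq\SL_2(3)$ on $\ol P$ is $\{\pm1\}$. The square of the invariant linear form lies in $\widetilde R$ and has degree $2<d_1$. By Lemma~\ref{veronese}(ii), $P$ is not coregular.

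\medskip
(ii) {\em $G_{23}=\{\pm1\}\times\Ag_5$, with $p=2,3,5$.} In orthonormal coordinates $x,y,z$ the roots are the cyclic permutations of $(\pm1,0,0)$ and $\frac12(\pm\tau,\pm1,\pm\tau^{-1})$. They span $\Lambda$, and $Q=x^2+y^2+z^2$ lies in $\cO[\Lambda]$. The mirror $z=0$ contains two five-fold and two three-fold axes. They correspond to the linear forms
$$u_\pm=x\pm\tau y\quad\text{and}\quad w_\pm=\tau x\pm\tau^{-1}y,$$
which are integral on all roots. Let $f_6$ and $f_{10}$ be the products over the orbits of $u_-$ and $w_-$, taken modulo sign. They are invariant, since $\Ag_5$ is perfect and their degrees are even.

Every five-fold axis shares a mirror with every three-fold axis. So a common zero of $\ol f_6$ and $\ol f_{10}$ can be moved by $G$ to a common zero of $\ol u_-$ and one of $\ol w_\pm$. Now $u_-(1,0,0)=1$, while on the root $\frac12(\tau,1,\tau^{-1})$ we have $u_-=0$, $w_+=\tau$ and $w_-=1$. So the two forms are independent modulo $\pi$. Their common kernel is spanned by the root $(0,0,1)$, where $Q=1$. Hence $\Lambda$ is coregular for every $p$. For odd $p$ it is the only lattice up to scalars, by Lemma~\ref{scalar}(i).

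Let $p=2$, suppose $P$ is coregular, and let $\ell$ be the invariant linear form on $\ol P$. By Lemma~\ref{veronese}(ii) the quadratic generator of $\ol R$ is $\ell^2$. So the sextic generator cuts out an $\Ag_5$-stable divisor of degree $6$ on the projective line $\ell=0$. As in (i), the stabilizer of a point of this line has a $2$-group as commutator subgroup. The only such subgroups of index at most $6$ in $\Ag_5$ have index $5$. This is a contradiction, as $5\nmid6$.

\medskip
(iii) {\em $G_{24}$ and $G_{27}$, with $p=2$.} Both are products of $\{\pm1\}$ and a perfect group whose Sylow $2$-subgroup $D$ is dihedral of order $8$. As $D<\SL(V)$, the group $H=\{\pm1\}\times D$ is $W(B_2)\times W(A_1)$, with degrees $2,2,4$. Let $L$ be any lattice. The largest normal $2$-subgroup of $G$ is $\{\pm1\}$, so $D$ acts faithfully on $\ol L$.

In dimension three, two involutions generating $D$ act as transvections $1+a\otimes\alpha$ and $1+b\otimes\beta$. Their product is unipotent, so $\alpha(b)\beta(a)=0$. They do not commute, so we may assume $\alpha(b)\neq0=\beta(a)$. Choose $c$ with $\alpha(c)=0$ and $\beta(c)=1$. In the basis $\alpha(b)a,b,c$ the group $D$ is the upper unitriangular group over $\F_2$, whose invariants are polynomial of degrees $1,2,4$. So for $H$ the ring $\widetilde R$ is polynomial of degrees $2,2,4$. By Lemma~\ref{veronese}(i) and Theorem~\ref{up}, $L$ is coregular for $G$.

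\medskip
(iv) {\em $G_{25}$ and $G_{26}$, with $p=3$.} The degrees are $6,9,12$ and $6,12,18$, and $h=3$. The two groups have the same lattices. On $\ol\Lambda=\F_3^3$ the group $G_{25}$ fixes $t=e_1+e_3$ and induces $\SL_2(3)$ on $\ol\Lambda/\langle t\rangle$. The element $s_1^{-1}s_3$ is trivial on this quotient, but not on $\ol\Lambda$. Since $\SL_2(3)$ is irreducible on $\F_3^2$, the image of $G_{25}$ is the full stabilizer $3^2{:}\SL_2(3)$ of $t$ in $\SL_3(3)$. It has order $216$, so the kernel is $Z$.

Let $x,y,z$ be coordinates with $x(t)=y(t)=0$. The invariants of $G_{25}$ on $\ol\Lambda$ are generated by the Dickson invariants of $\SL_2(3)$ in $x,y$, of degrees $4$ and $6$, together with $\prod_{a,b\in\F_3}(z+ax+by)$. So $\widetilde R$ is polynomial of degrees $12,6,9$ for $G_{25}$, and of degrees $12,6,18$ for $G_{26}$. Hence $\Lambda$ is coregular for both.

The dual of $\Lambda$ under the hermitian form reduces to the dual module of $\ol\Lambda$. This module has no non-zero fixed vector, so that lattice is a multiple of $P$. Thus $k[\ol P]$ is the symmetric algebra $k[t,e_1,e_2]$ of $\ol\Lambda$. Its $G_{25}$-invariants are generated by $t$ and the Dickson invariants in $e_1^3-t^2e_1$ and $e_2^3-t^2e_2$. So $\widetilde R$ is polynomial of degrees $3,12,18$ for $G_{25}$, and of degrees $6,12,18$ for $G_{26}$. By Lemma~\ref{veronese}, $P$ is coregular for $G_{26}$ and not for $G_{25}$.

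\medskip
(v) {\em $G_{28}$, with $p=2$.} After scaling, a lattice lies between the $D_4$-lattice spanned by the long roots and its dual. The three lattices strictly in between are permuted transitively by $G$. So $L$ is spanned by the long roots or by the short roots, in either case a root system of type $D_4$.

Two of these roots are congruent modulo $2L$ only if they are equal up to sign. So the kernel on $\ol L=\F_2^4$ is $\{\pm1\}$, and the image has order $576$. The image preserves the two-dimensional radical of the $D_4$ form modulo $2$, and by its order it is the full stabilizer of this plane. Let $x_1,x_2,y_1,y_2$ be coordinates such that $x_1,x_2$ vanish on the plane. The invariants are generated by the Dickson invariants of $\GL_2(2)$ in $x_1,x_2$ and in the two quartics $\prod_{a,b\in\F_2}(y_j+ax_1+bx_2)$. Their degrees are $2,3,8,12$. So $\widetilde R$ is polynomial of degrees $2,6,8,12$, and $L$ is coregular.

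\medskip
(vi) {\em $G_{29}$ and $G_{31}$, with $p=2,5$.} The group $G_{31}$ is generated by $G(4,2,4)$ and the reflection of order two with root $(1,1,1,1)$. Put $\sigma=x^4+y^4+z^4+w^4$. Let $16t_1,\dots,16t_4$ be the quartics
$$\sigma-6\epsilon_1(x^2y^2+z^2w^2)-6\epsilon_2(x^2z^2+y^2w^2)-6\epsilon_3(x^2w^2+y^2z^2),$$
where $\epsilon_j=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$, with all $\epsilon_j=1$ for $t_1$. Let
$$8t_5=-\sigma-12xyzw,\qquad 8t_6=-\sigma+12xyzw.$$
We use the following classical facts, going back to Maschke~\cite{Ma}. The group $G_{31}$ permutes $t_1,\dots,t_6$ transitively, and the stabilizer of $t_5$ is $G_{29}$. The elementary symmetric functions $E_j$ of the six quartics satisfy $E_1=0$ and $E_2^2=4E_4$, the equations of the Igusa quartic.

Put $\varpi=1+i$. Let $L$ consist of the vectors in $\cO^4$ whose coordinates are congruent modulo $\varpi$ and have sum divisible by $2$. It is stable under the generators, and it has coordinates $a,b,c,d$ given by
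$$(x,y,z,w)=(a,\ a+\varpi b,\ a+\varpi c,\ a+\varpi e),\qquad e=b+c+\varpi d.$$
The linear form $s=\varpi(b+c+e)$ is divisible by $2$, and
\begin{align*}
\sigma+12xyzw={}&16a^4+16a^3s+6a^2s^2\\
&+4\varpi^3a(b^3+c^3+e^3+3bce)-4(b^4+c^4+e^4).
\end{align*}
Each of the five terms is divisible by $8$ in $S=\cO[a,b,c,d]$. So $t_5\in S$, and by transitivity all $t_j\in S$.

The $\ol t_j$ have no common zero. To see this, note that up to sign
$$3xyzw,\qquad \tfrac34(x^2-y^2)(z^2-w^2),\qquad \tfrac34(x^2-z^2)(y^2-w^2)$$
are differences of two $t_j$. For $p=2$ they reduce to $a^4,b^4,c^4$, and $t_1=d^4$ when $a=b=c=0$. For $p=5$ we have $L=\cO^4$. At a common zero $\sigma=0$ and one coordinate vanishes, say $w$. Then $x^2y^2=x^2z^2=y^2z^2$, and $t_1=0$ forces this common value to be zero. So at most one coordinate is non-zero, contradicting $\sigma=0$.

The invariant $u=E_2/2$ lies in $S$, since $u^2=E_4$. Take
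$$u,E_3,E_5,E_6\ \text{ for }G_{31},\qquad t_5,u,E_3,E_5\ \text{ for }G_{29}.$$
These have the required degrees $8,12,20,24$ and $4,8,12,20$. At a common zero of the reductions of either system all $\ol E_j$ would vanish, hence all $\ol t_j$. So $L$ is coregular for both groups. It is the only lattice up to scalars. For $p=5$ this follows from Lemma~\ref{scalar}(i), and for $p=2$ an element of order $5$ already acts irreducibly on $\F_2^4$.

\medskip
(vii) {\em $G_{34}$, with $p=7$.} This group is generated by $G(3,3,6)$ and the reflection of order two with root $(1,\dots,1)$. By Lemma~\ref{scalar}(i) we can take $L=\cO^6$, with standard basis $v_1,\dots,v_6$. Since $\omega-\omega^2$ is a unit, we can choose $\eta\in\{\omega,\omega^2\}$ such that $5+\eta^{-1}$ is a unit. The hermitian Gram matrix of
$$v_1-v_2,\ \dots,\ v_4-v_5,\quad v_5-\eta v_6,\quad (\eta^{-1}-1)^{-1}(v_1+\dots+v_6)$$
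is the Cartan matrix of type $A_6$, and the corresponding reflections lie in $G$. The first five vectors form a basis of the kernel of $x_1+\dots+x_5+\eta^{-1}x_6$ in $L$, and this linear form takes a unit value on the sixth. So $L$ is the root lattice of a subgroup $W(A_6)$, of index $7776$. By (I) and Theorem~\ref{up} it is coregular for $G$.

\medskip
(viii) {\em The remaining pairs.} In each of them $G$ has a reflection subgroup $H$ of the same rank and of index prime to $p$.
$$\begin{array}{c|c|l|c}
G&p&H&[G:H]\\ \hline
G_{24}&3&W(B_3)&7\\
G_{27}&5&W(H_3)&18\\
G_{29}&3&G(4,4,4)&5\\
G_{33}&5&W(A_5)&72\\
G_{34}&5&G(3,3,6)&224\\
G_{35}&5&W(A_5)\times W(A_1)&36\\
G_{36}&5,7&W(A_7)&72\\
G_{37}&7&W(D_8)&135
\end{array}$$
Each irreducible factor of $H$ has a coregular lattice, by (I), (II) or (ii), and its reduction is irreducible. For $W(A_m)$ this holds because $p\nmid m+1$, and for $W(H_3)$ by Lemma~\ref{scalar}(i). For the monomial groups the diagonal subgroup has order prime to $p$ and acts by distinct characters, which are permuted transitively. In the one reducible case every lattice splits, by Lemma~\ref{scalar}(ii). So every lattice is coregular for $H$, and by Theorem~\ref{up} also for $G$.

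\medskip
All prime divisors of the orders of all exceptional groups have now been treated, and Theorems~\ref{main} and~\ref{all} are proved.

\end{document}
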